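\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}

\title{Sharp recovery threshold of sequencing by hybridization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequencing by hybridization reads a DNA sequence by testing which of $M$ short probes, fixed in advance, occur in it. We study how large $M$ must be for a uniformly random sequence of length $n$ over $q$ letters. It has been known since 1999 that $M=O(n)$ suffices when probes may contain gaps, but the leading constant has remained open. We show that (1) for gapped probes of polylogarithmic length, the sharp threshold for exact recovery is
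$M^*=n\log q/\max_k h(e^{-nq^{-k}})$, where $h$ is the binary entropy function; for DNA this oscillates between $2n$ and about $2.355n$; (2) if $q\ge3$ and a position of a probe may accept a set of letters, the threshold is the counting bound $n\log_2q$. Both thresholds are attained within any factor $1+\epsilon$ by probes of length $O(\log n)$ and a polynomial-time decoder. The main difficulty is to extract the full entropy of almost every probe while the decoder examines only $O(\log n)$ consecutive letters at a time.
\end{abstract}

\section{Introduction}

Sequencing by hybridization was proposed in the late 1980s as a parallel method of reading DNA \cite{BS88,DLBC89}. A chip carries a large number of short probes. One experiment reveals which probes occur in the target, but not where or how often, and the target must be inferred from this list. Since the size of the chip is the limiting resource, the basic design problem is to find the smallest chip that resolves a typical target of a given length \cite{PLK91,PL94}. To this end probes may contain \emph{universal bases}, which match every letter, or \emph{degenerate bases}, which match a prescribed set of letters. We work in the following model.

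\begin{definition}[Sequencing by hybridization]\hfill

\noindent{\bf Given:} An alphabet $\Sigma=\Z_q$ with $q\ge2$ fixed, a length $n$, and a \emph{chip}, that is, a set of $M$ probes. A \emph{probe} is a sequence $w=(w_0,\dots,w_{m-1})$ of nonempty subsets of $\Sigma$. It is \emph{gapped} if each $w_a$ is a single letter or all of $\Sigma$. General probes are called \emph{degenerate}.

\noindent{\bf Observation:} A circular sequence $x\in\Sigma^{\Z_n}$ is drawn uniformly. The probe $w$ is \emph{positive} if there is a position $p$ with $x_{p+a}\in w_a$ for all $a$, and \emph{negative} otherwise. We observe the set of positive probes of the chip, called the \emph{spectrum}.

\noindent{\bf Inference problem:} Recover $x$ from its spectrum.
\end{definition}

\begin{definition}[Exact recovery]
A sequence of chips and decoders achieves exact recovery if the output is a rotation of $x$ with probability $1-o(1)$ as $n\to\infty$.
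\end{definition}

The circular model avoids boundary effects. Linear targets with known flanks reduce to it (see Section~\ref{sec:discussion}).

There are only $2^M$ spectra, so exact recovery requires $M\ge(1-o(1))n\log_2q$. For DNA this \emph{counting bound} is two probes per letter. Approaching it is not automatic, because a probe is a very restricted function of $x$ and cannot be aimed at a chosen position. This raises the question: \emph{How many probes per letter are necessary and sufficient, and can a chip of that size be decoded efficiently?}

We determine the answer to first order. All logarithms are natural unless a base is shown. Let $h(p)=-p\log p-(1-p)\log(1-p)$ and define
\begin{equation}\label{eq:Mstar}
H_n=\max_{k\ge1}h\big(e^{-nq^{-k}}\big),\qquad M^*=\frac{n\log q}{H_n},
\end{equation}
where $k$ ranges over the integers. The sharp thresholds for exact recovery are:
\begin{itemize}
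\item Gapped probes of polylogarithmic length: $M=(1+o(1))M^*$.
\item Degenerate probes, for $q\ge3$: $M=(1+o(1))n\log_2q$.
\end{itemize}
For $q=4$, the ratio $M^*/n$ is periodic in $\log_4n$. Its minimum is $2$, reached at $n=4^k\log2$, so at these lengths gaps alone attain the counting bound. Its maximum is $(\log4)/h(z)\approx2.355$, where $z\in(0,1)$ solves $z+z^4=1$.

The classical chip consists of all $q^k$ words of length $k$. It was analyzed in \cite{DFS94,AMRW96}: long repeats limit it to $n=O(\sqrt M)$, and no other chip of ungapped probes has a better order \cite{Tsur05}. Gapped and degenerate designs were proposed in \cite{PLK91}. Frieze, Preparata and Upfal \cite{FPU99} proved that a periodic pattern of gaps achieves $M=O(n)$. The closest earlier result is that of Preparata and Upfal \cite{PU00}, whose linear-time decoder for these chips comes within a factor of about $2$ of the counting bound. Later work combined a pattern with its reversal \cite{HPY03}, optimized the placement of the gaps \cite{Tsur06}, used random patterns to tolerate errors \cite{HHHS03}, or allowed several adaptive rounds \cite{FH02}. To our knowledge, no earlier chip was shown to come within a factor $1+o(1)$ of the counting bound, and no stronger lower bound was known for general gapped chips.

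Our construction borrows several ideas. The weighted scores, the successive decoding of classes and the seed tests in Section~\ref{sec:bucket} adapt the spatially coupled group testing scheme of Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL21}. Their tests are random sets of items, whereas ours must be subcubes. The last step of the decoder is a version of the definite defectives rule \cite{ABJ14}. We select positions by a variant of minimizers \cite{SWA03} and mod-minimizers \cite{GP24}, and we use random gapped probes, as in \cite{HHHS03}, for a small part of the chip.

Finally, the results are asymptotic. The exponent of the running time and the constant in the probe length depend on $\epsilon$ and are large, so we make no claim of an improvement at practical sizes.

\section{Exact recovery with gapped probes}\label{sec:gapped}

\begin{theorem}[Gapped probes]\label{thm:gapped}
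Fix $q\ge2$.
\begin{itemize}
\item For every $\epsilon>0$ there are chips of at most $(1+\epsilon)M^*$ gapped probes, each of length $O_{\epsilon,q}(\log n)$, and a decoder running in time $n^{O_{\epsilon,q}(1)}$, which achieve exact recovery.
\item Conversely, if chips of $M$ gapped probes of length $(\log n)^{O(1)}$ achieve exact recovery with any decoder, then $M\ge(1-o(1))M^*$.
\end{itemize}
\end{theorem}

A typical probe with $k$ specified letters is negative with probability about $e^{-nq^{-k}}$. Thus $H_n$ is the largest entropy such a probe can have, and the oscillation arises because $k$ is an integer.

To use all of this entropy, we cut $x$ into blocks by a local rule and sort the blocks into buckets according to the letters preceding them. Each bucket is a group testing problem, which we solve at the optimal rate. The solutions leave few possibilities for a long window of $x$. A small number of additional probes then identifies every window up to boundedly many wrong letters, and a second use of the bucket probes removes these.

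\subsection{Construction of the chip}\label{sec:chip}

It suffices to use $(1+O(\epsilon))M^*$ probes, with $0<\epsilon\le1/2$. Throughout, $n$ is large, ``whp'' means with probability $1-o(1)$, and the distance between words is the Hamming distance. A \emph{window} is a subword $x_{[p,p+m)}$ of $x$.

Let $k$ attain the maximum in \eqref{eq:Mstar}, and put
\[
\alpha=nq^{-k},\qquad \beta=-\log(1-e^{-\alpha}),\qquad H=h(e^{-\alpha}).
\]
Since $h(e^{-a})$ is unimodal with its peak at $a=\log2$, we have $\alpha\in[q^{-1}\log2,\,q\log2]$ and $k=\log_qn+O(1)$. All estimates are uniform over this range of $\alpha$. From $e^{-\alpha}\le\beta$ and $1-e^{-\alpha}\le\alpha$ we get
\begin{equation}\label{eq:ab}
H=\alpha e^{-\alpha}+\beta(1-e^{-\alpha})\le2\alpha\beta.
\end{equation}
Each constant below depends only on $q$, $\epsilon$ and the constants introduced before it. Set
\[
\nu=\frac{\epsilon}{96q\log q},\qquad \xi=\frac{\nu}{10},\qquad d_*=\lceil2/\nu\rceil,
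\]
\[
D=\lceil\gamma k\rceil,\qquad G=\lceil1/\xi\rceil D,\qquad V=\lceil6G/\epsilon\rceil,\qquad R=G+V+D,
\]
where the constant $\gamma>0$ is small enough that
\begin{equation}\label{eq:gamma}
(d_*+2)(R+D)\le\xi k.
\end{equation}
In particular $\gamma\le\xi/10$.

\paragraph{Starts.}
Blocks have length $D$ and begin at the positions selected by the following rule.

\begin{lemma}\label{lmm:frames}
There is a set $\calF\subset\Sigma^R$ with $|\calF|\le(1+\epsilon)q^R/D$ and the following property. Call $p$ a \emph{start} of a word $y$ if $y_{[p-R,p)}\in\calF$. Then any $G$ consecutive positions, each preceded by at least $R$ letters, include $G/D$ starts in arithmetic progression with difference $D$.
\end{lemma}

\begin{proof}
Fix a total order on $\Sigma^D$. Let $\phi(p)$ be the leftmost $a\in(p-V,p]$ minimizing $y_{[a-D,a)}$. Declare $p$ a start if $p\equiv\phi(p')\pmod D$ for some $p'\in(p-G,p]$. This depends only on $y_{[p-R,p)}$. The positions of $[p',p'+G)$ congruent to $\phi(p')$ form the required progression.

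Now let $y$ be an infinite uniformly random word and let $\rho=\prob{\phi(p)\ne\phi(p-1)}$. A run of $a$ positions on which $\phi$ is constant generates at most $(a+2G)/D$ starts. Hence the density $|\calF|q^{-R}$ of starts is at most $(1+2G\rho)/D$. The $V+1$ words involved in $\phi(p-1)$ and $\phi(p)$ are distinct with probability $1-O(V^2q^{-D})$. In that case $\phi$ changes only if the first or the last of them is the smallest. Averaging over orders gives an order with $\rho\le3/V$, and then $2G\rho\le\epsilon$.
\end{proof}

\paragraph{Classes and rounds.}
For $Q=q^r$ and $0\le a<Q$ put
\[
\omega_a=-\log\big(1-e^{-\alpha(1-a/Q)}\big),\qquad \mu_a=e^{-\alpha a/Q}\omega_a.
\]
As $r\to\infty$, the substitution $y=e^{-\alpha(1-a/Q)}$ gives
\[
\frac1Q\sum_a\mu_a\to\frac{e^{-\alpha}}{\alpha}\int_{e^{-\alpha}}^1\frac{-\log(1-y)}{y^2}\,dy
=\frac{e^{-\alpha}}{\alpha}\Big[\frac{1-y}{y}\log(1-y)+\log y\Big]_{e^{-\alpha}}^1=\frac H\alpha.
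\]
Fix $r$ so that this average is at least $(1-\epsilon/10)H/\alpha$. Let
\[
t=\big\lceil(1+\epsilon)\alpha D\log q/H\big\rceil,
\]
and let $T\ge t$ be a constant multiple of $D$ with $T\min_a\mu_a\ge2D\log q$.

A \emph{class} is a vector $c\in\{0,\dots,Q-1\}^B$. Classes are ordered lexicographically. A class is \emph{balanced} if every value appears at least $(1-\epsilon/10)B/Q$ times in it. Fix $B\ge2$ so large that the fraction of unbalanced classes is at most $\epsilon t/(QT)$ and
\begin{equation}\label{eq:B}
\lceil T/B\rceil\max_a\omega_a\le(\epsilon/10)D\log q.
\end{equation}
Round $i\in\{1,\dots,T\}$ has \emph{direction} $b(i)\in\{1,\dots,B\}$, where $b(i)\equiv i\pmod B$. The \emph{rounds of} $c$ are $1,\dots,t$ if $c$ is balanced, and $1,\dots,T$ otherwise. Write $a_i=c_{b(i)}$. In both cases the choices above give
\begin{equation}\label{eq:mean}
\sum_{\text{rounds $i$ of $c$}}\mu_{a_i}\ge(1+\epsilon/2)D\log q.
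\end{equation}

\paragraph{Buckets.}
Let $\sigma\le\min\{\nu/24,10^{-3}\}$ be a sufficiently small positive constant, and put
\[
s=\lceil\sigma D\rceil,\qquad \kappa=k-s+r,\qquad \lambda=nq^{-\kappa}=\alpha q^s/Q=n^{\sigma\gamma+o(1)}.
\]
The \emph{key} at position $p$ is $u_p=x_{[p-\kappa,p)}$, and the \emph{payload} is $z_p=x_{[p,p+D)}$. We read the first $rB$ letters of the key as a class and call the remaining letters its \emph{name}. An \emph{item} is a pair $(c,z)$ of a class and a payload. These terms apply to any word in place of $x$. The \emph{bucket} of a name $v$ consists of the items at the positions of $x$ with name $v$. A name is \emph{active} if its last $R$ letters lie in $\calF$, so the starts are exactly the positions with an active name.

Fix $\eta>0$ so small that a ball of radius $2\eta D$ in $\Sigma^D$ has at most $\lambda^{1/20}$ elements. Two payloads are \emph{close} if their distance is at most $\eta D$. Fix an integer $g$ with $(1-\sigma)^g\le\eta/4$. Choose sets $S_1,\dots,S_T$, each of $s$ payload coordinates, such that
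\begin{itemize}
\item[(S1)] $|S_i\cap S_{i'}|\le2\sigma s$ for $i\ne i'$;
\item[(S2)] every coordinate lies in at least $\sigma t/2$ of $S_1,\dots,S_t$;
\item[(S3)] any $g$ of the sets cover all but at most $\eta D/2$ coordinates.
\end{itemize}
Independent uniform sets work whp, since there are $D^{O(1)}$ conditions and each fails with probability $e^{-\Omega(D)}$. By (S3), for every constant $d$,
\begin{equation}\label{eq:far}
\text{payloads that are not close agree up to $d$ errors on fewer than $g$ of the sets $S_i$.}
\end{equation}

The \emph{test} of $(c,z)$ in round $i$ is the set of items $(c',z')$ such that $c'$ agrees with $c$ outside coordinate $b(i)$ and $z'$ agrees with $z$ on $S_i$. Whether a given test meets the bucket of a given name is the outcome of one gapped probe, which has $\kappa-r+s=k$ specified letters.

For each active name, the chip contains these \emph{bucket probes} for all tests of rounds $1,\dots,t$, and for those tests of rounds $t+1,\dots,T$ that contain an item of an unbalanced class. There are at most $(1+\epsilon)q^{\kappa-rB}/D$ active names and $Q^{B-1}q^s$ tests per round. At most a fraction $\epsilon t/T$ of the tests in a round involve an unbalanced class. So the number of bucket probes is at most
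\begin{equation}\label{eq:size}
(1+\epsilon)^2\,t\,q^k/D=(1+\epsilon)^3(1+o(1))\,n\log q/H.
\end{equation}

\paragraph{Long probes.}
Let $k_0$ be the least integer with $\alpha_0:=nq^{-k_0}\le1/16$, so that $\alpha_0>1/(16q)$. Put $m_0=\lceil50/(\sigma\gamma)\rceil+2$. Fix an integer
\begin{equation}\label{eq:C}
C>\max\{(4m_0+4)/\nu,\ d_*,\ 30\log q\},
\end{equation}
and let $\ell=Ck_0$, $L=2\ell$ and $d_1=4C+rB$. A \emph{long probe} is a gapped probe of length $L$ with $k_0$ specified letters. Put each long probe on the chip independently, and independently of $x$, with probability $\epsilon n/\big(\binom L{k_0}q^{k_0}\big)$. Whp this adds at most $2\epsilon n\le2\epsilon M^*$ probes.

\subsection{Proof of correctness of the decoder}\label{sec:decoder}

The decoder has four steps.

\medskip\noindent{\bf Step 1 (decode the buckets).}
For each active name, build a list of items by going through the classes in increasing order. At class $c$, call a test \emph{masked} if it contains a listed item of a smaller class. List $(c,z)$ if its tests in all rounds of $c$ are positive and the weights $\omega_{a_i}$ of the unmasked ones sum to at least
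\[
\theta=(1+\epsilon/4)D\log q.
\]
If the final list has more than $\lambda^2$ items, replace it by the empty list.

\medskip\noindent{\bf Step 2 (find the windows).}
A start of a word $y$, with key and payload inside $y$, is \emph{missed} if its item is not on the list of its name. Call $y\in\Sigma^{3\ell}$ \emph{plausible} if its missed starts can be covered by $m_0$ intervals of length $k$, and its subwords of length $L$ at distinct positions are at distance at least $L/8$. Let $\calC$ be the set of middle thirds of the plausible words that contain no negative long probe of the chip.

\medskip\noindent{\bf Step 3 (order the windows).}
Group together the members of $\calC$ at distance at most $2C$. Let one group follow another if the first $\ell-1$ letters of its members are within distance $2C$ of the last $\ell-1$ letters of the other's members. If this gives a cycle of $n$ groups, label them $(\calC_p)_{p\in\Z_n}$. Otherwise report failure.

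\medskip\noindent{\bf Step 4 (read the letters).}
Let $\calD_p$ be the set of words indexed by $[p-L,p+L)$ whose four quarters lie in $\calC_{p-2\ell},\calC_{p-\ell},\calC_p,\calC_{p+\ell}$ and which contain no negative probe of the chip. For a bucket probe $w$, let $J(w)$ be the set of positions $j$ such that the key and payload at $j$ of some $y\in\calD_j$ match $w$. Read the letter at $p$ by either of two rules:
\begin{itemize}
\item if all members of $\calD_p$ agree at $p$, output their common letter;
\item if a positive bucket probe $w$ has $J(w)=\{j\}$ and $p$ lies in the name at $j$, output the letter that $w$ specifies there.
\end{itemize}

Every step enumerates only words of length $O(\log n)$, so the running time is polynomial.

The analysis rests on five lemmas, which are proved in Sections~\ref{sec:typical}--\ref{sec:last}. Put $I_j=[j-\kappa+D,j-D)$. Call a position $j$ \emph{repetitive} if $x_{I_j}$ and $x_{I_j+e}$ are within distance $2d_1$ for some $0<|e|\le20L$.

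\begin{lemma}\label{lmm:typical}
Whp $x$ is \emph{typical}, meaning that the following hold.
\begin{itemize}
\item[(T1)] Windows of length $\ell-1$ at distinct positions are at distance more than $\ell/4$. Hence those of length $L$ are at distance more than $L/4$.
\item[(T2)] For every $y\in\Sigma^L$ and every coordinate $a$, draw a uniform long probe among those that match $y$ and specify $a$. The probability that it matches some window at distance more than $L/8$ from $y$ is at most $1/4$.
\item[(T3)] In every arc of length $2L$, the repetitive positions can be covered by two intervals of diameter less than $\xi k$.
\item[(T4)] Every key occurs at most $2\lambda$ times.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lmm:long}
Fix a typical $x$ and integers $1\le d\le C$ and $1\le m\le L^2$. Let $y_1,\dots,y_m\in\Sigma^L$ be pairwise at distance at least $L/8$, and each at distance at least $d$ from every window of length $L$. The probability that none of them matches a negative long probe of the chip is at most $n^{-\nu dm/\ell}$.
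\end{lemma}

\begin{lemma}\label{lmm:true}
Whp every window of length $3\ell$ is plausible.
\end{lemma}

\begin{lemma}\label{lmm:count}
For every $x$, there are at most $n^{2m_0+2+12\sigma C+o(1)}$ plausible words.
\end{lemma}

There are $n^{3C+o(1)}$ words of length $3\ell$ in all. Lemma~\ref{lmm:count} lowers the coefficient of $C$ from $3$ to $12\sigma$, which is why so few long probes are needed.

Say that Steps 1--3 \emph{succeed} if, after a rotation of the labels, each $\calC_p$ contains $x_{[p,p+\ell)}$ and contains only words within distance $C$ of it.

\begin{lemma}\label{lmm:last}
The probability that Steps 1--3 succeed and, at some position, neither rule of Step 4 applies is $o(1)$.
\end{lemma}

\begin{proof}[Proof of the sufficiency part of Theorem~\ref{thm:gapped}]
Condition on a typical $x$ whose windows of length $3\ell$ are all plausible. The set of plausible words is then fixed and independent of the long probes.

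Suppose that the middle third of a plausible word is at distance at least $C$ from every window of length $\ell$. Each subword of length $L$ contains this middle third. Lemma~\ref{lmm:long}, with $m=\ell$ and $d=C$, shows that the word survives Step 2 with probability at most $n^{-\nu C}$. By Lemma~\ref{lmm:count}, \eqref{eq:C} and $12\sigma\le\nu/2$, whp no such word survives.

So $\calC$ contains all windows of length $\ell$, and each of its members is within distance $C$ of one of them. By (T1), the groups in Step 3 correspond to the positions of $x$ and are linked in the correct order. Thus Steps 1--3 succeed.

It follows that $x_{[p-L,p+L)}\in\calD_p$ for all $p$, and that $J(w)$ contains every position whose true key and payload match $w$. Hence both rules of Step 4 are correct whenever they apply. By Lemma~\ref{lmm:last}, whp they determine every letter.

The error probability is $o(1)$ on average over the long probes. We can therefore fix at most $2\epsilon n$ long probes for which it is $o(1)$. Together with \eqref{eq:size}, this gives a chip of $(1+O(\epsilon))M^*$ probes.
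\end{proof}

\subsection{Information-theoretic lower bound}

The point to check is that occurrences of a probe can clump together, which changes the probability that it is positive. We show that too few short probes behave in this way to matter.

Let all probes have length at most $\Lambda=(\log n)^{O(1)}$, where we may assume $\Lambda\ge\log n$. Let $A$ be the set of specified positions of a gapped probe $w$. Call $w$ \emph{periodic} if, for some $1\le e\le\Lambda$, it can occur at both $0$ and $e$ in one word and $|(A+e)\setminus A|<2\log_q\Lambda$. In that case $A$ is a union of fewer than $2\log_q\Lambda$ progressions with difference $e$, and $w$ is constant on each. So there are at most $\Lambda^2(q\Lambda^2+1)^{2\log_q\Lambda}=n^{o(1)}$ periodic probes.

Suppose that $w$ is not periodic. Taking $e=\Lambda$ shows that $q^{-|A|}\le\Lambda^{-2}$. The number $N$ of occurrences of $w$ has mean $a=nq^{-|A|}$. An occurrence at $p$ is independent of the family of occurrences at distance at least $\Lambda$ from $p$. The Chen--Stein bound \cite[Theorem~1]{AGG89} therefore gives
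\[
\big|\prob{N=0}-e^{-a}\big|\le(b_1+b_2)/a.
\]
Here $b_1$ is the sum of the products of the two occurrence probabilities over ordered pairs of positions at distance less than $\Lambda$, and $b_2$ is the sum of the joint occurrence probabilities over such pairs of distinct positions. We have $b_1\le2\Lambda aq^{-|A|}$ and $b_2\le2\Lambda a\Lambda^{-2}$, so the error is at most $4/\Lambda$. Hence the outcome of $w$ has entropy at most $H_n+o(1)$, uniformly in $w$.

By subadditivity, the spectrum has entropy at most $M(H_n+o(1))+n^{o(1)}$. If exact recovery holds, Fano's inequality shows that this entropy is at least $(1-o(1))n\log q-\log n$, where the last term accounts for the rotation. Since $H_n$ is bounded away from zero, $M\ge(1-o(1))M^*$. \qed

\subsection{Typical sequences and long probes}\label{sec:typical}

\begin{proof}[Proof of Lemma~\ref{lmm:typical}]
(T1) When two windows are compared, the pairs of compared positions form a forest. So the distance is binomial with parameters $\ell-1$ and $1-1/q\ge1/2$. It is at most $\ell/4$ with probability at most $e^{-\ell/9}\le n^{-3}$.

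(T2) Fix $y$ and $a$. If the window at $p$ is at distance more than $L/8$ from $y$, let $f_p$ be the probability that the random probe matches it. Otherwise let $f_p=0$. Then $\E f_p\le q^{-k_0}$ and $0\le f_p\le b:=(7/8)^{k_0-1}$.

Color the positions with at most $2L$ colors so that windows of the same color are disjoint. The sum $F$ of the $f_p$ of one color satisfies $\E e^{F/b}\le e^{2\E F/b}$. So $F\le2\E F+1/(16L)$ except with probability $e^{-1/(16Lb)}=n^{-\omega(1)}$. Summing over the colors gives $\sum_pf_p\le2\alpha_0+1/8\le1/4$. There are only polynomially many pairs $(y,a)$.

(T3) Suppose that $j<j'$ are both repetitive with negative shifts, and $\xi k\le j'-j\le2L$. Then all but $O(1)$ letters of $I_j\cup I_{j'}$ equal a specified earlier letter. There are $n^{1+o(1)}$ choices of $j$, $j'$, the shifts and the exceptional letters. Also $|I_j\cup I_{j'}|\ge k-3D+\xi k$. So such a pair exists with probability at most $n^{3\gamma-\xi+o(1)}=o(1)$. Positive shifts are symmetric, and each sign accounts for one of the two intervals.

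(T4) Put $\delta=\lambda^{-1/3}$, and fix a key and a set of $n-O(\log n)$ positions. Color the positions with at most $2\kappa$ colors so that keys of the same color are disjoint, and apply the Chernoff bound to each color. This gives
\begin{equation}\label{eq:conc}
\prob{\text{the key occurs at $(1\pm\delta/2)\lambda$ of these positions}}\ge1-e^{-\lambda^{1/3-o(1)}}=1-n^{-\omega(1)}.
\end{equation}
A union bound over the keys completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:long}]
Let $y$ be one of the words. By (T1), at most one window is within distance $L/8$ of $y$. Choose $d$ coordinates at which that window differs from $y$, or any $d$ coordinates if there is no such window.

Draw a uniform long probe matching $y$. By (T2), for each chosen coordinate, the probe specifies that coordinate and is negative with probability at least $\frac34k_0/L$. It specifies two given coordinates with probability at most $(k_0/L)^2$. Since $dk_0/L\le1/2$, Bonferroni's inequality shows that it is negative with probability at least $dk_0/(2L)$.

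The same probe matches another given one of the words with probability at most $(7/8)^{k_0}=n^{-\Omega(1)}$. Hence at least $\binom L{k_0}mdk_0/(3L)$ negative long probes match one of $y_1,\dots,y_m$. The chip contains none of them with probability at most
\[
\exp\Big(-\frac{\epsilon\alpha_0mdk_0}{3L}\Big)\le n^{-\nu dm/\ell},
\]
because $\alpha_0>1/(16q)$ and $k_0\ge\log_qn$.
\end{proof}

\subsection{Decoding a bucket}\label{sec:bucket}

We first study Step 1 in a Poisson model. Recall that $\delta=\lambda^{-1/3}$. Let $\Pi^-\subset\Pi^+$ be random multisets of items such that $\Pi^-$ and $\Pi^+\setminus\Pi^-$ are independent Poisson processes of uniform intensity, with means $(1-\delta)\lambda$ and $2\delta\lambda$ per class. We call their elements \emph{points}. We will use the Mecke formula \cite[Theorem~4.1]{LP17}: if $\Pi$ is Poisson with intensity $\pi$, then
$\E\sum_{\iota\in\Pi}f(\iota,\Pi\setminus\{\iota\})=\sum_\iota\pi(\iota)\E f(\iota,\Pi)$.

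Fix an item $(c,z)$. A point lying in one of its $T$ tests is \emph{regular} if it belongs to $\Pi^-$ and lies in only one of them, and \emph{irregular} otherwise. Let $Y_i$ indicate that the test of round $i$ contains a regular point. Let $X_i$ indicate that it contains a regular point of a class smaller than $c$.

By (S1), the number of irregular points is Poisson with mean
\[
O\big(T\delta+T^2\lambda q^{-(2-2\sigma)s}\big)\le\lambda^{-1/4}.
\]
With $g'=\lceil10/\sigma\rceil$, it follows that
\begin{equation}\label{eq:irr}
\prob{\text{there are more than $g'$ irregular points}}\le\lambda^{-g'/4}\le q^{-2D}.
\end{equation}
The pairs $(X_i,Y_i)$ depend on disjoint sets of items, so they are independent. The test of round $i$ involves $Q$ classes, of which $a_i$ are smaller than $c$, and each class contributes $\alpha/Q+o(1)$ regular points on average. Therefore
\begin{equation}\label{eq:XY}
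\prob{Y_i=0}=e^{-\alpha}+o(1),\qquad \prob{X_i=0}=e^{-\alpha a_i/Q}+o(1).
\end{equation}

\begin{lemma}\label{lmm:mask}
Fix an item $(c,z)$, a set $I$ of rounds and a constant $d$. Consider the event that no point has a payload close to $z$, and all but at most $d$ of the tests of $(c,z)$ in the rounds $I$ meet $\Pi^+$. Its probability is at most $n^{o(1)}e^{-\beta|I|}+q^{-2D}$.
\end{lemma}

\begin{proof}
If this event holds and there are at most $g'$ irregular points, then \eqref{eq:far} gives $Y_i=1$ for all but $d+gg'$ rounds of $I$. There are $n^{o(1)}$ choices of these rounds. Now use \eqref{eq:irr}, \eqref{eq:XY} and $T=O(\log n)$.
\end{proof}

We will combine this lemma with the following consequence of \eqref{eq:ab}:
\begin{equation}\label{eq:bt}
\beta t\ge\tfrac12D\log q.
\end{equation}

\begin{lemma}\label{lmm:bucket}
Fix an item $\iota_0$. With probability at least $1-\lambda^{-1/20}$, for every bucket $\calI$ with $\Pi^-\cup\{\iota_0\}\subset\calI\subset\Pi^+\cup\{\iota_0\}$, the list produced by Step 1 contains $\calI$.
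\end{lemma}

\begin{proof}
The tests are invariant under translations of $\Sigma^D$, so we may take the payload of $\iota_0$ to be uniform. Adding $\iota_0$ to $\Pi^+\setminus\Pi^-$ then changes the law of that process by $O((\delta\lambda)^{-1/2})=O(\lambda^{-1/3})$ in total variation. It therefore suffices to prove the statement without $\iota_0$, with failure probability at most $\lambda^{-1/10+o(1)}$. We define four events and then show that together they imply the statement.

\medskip\noindent{\bf (a)} \emph{There are at most $\lambda^{3/2}$ points, and their payloads are pairwise at distance more than $2\eta D$.}

By Markov's inequality, this fails with probability $O(\lambda^{-1/2}+\lambda^{2+1/20}q^{-D})=O(\lambda^{-1/2})$.

\medskip\noindent{\bf (b)} \emph{If all tests of an item $(c,z)$ in the rounds of $c$ meet $\Pi^+$, and $\sum_i\omega_{a_i}(1-X_i)\ge\theta$ over these rounds, then $z$ is close to the payload of a point of class $c$.}

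Suppose that (a) holds and that $(c,z)$ violates (b) and has at most $g'$ irregular points. At most one point has a payload close to $z$. Its class differs from $c$, so it lies in tests of $(c,z)$ of at most one direction. By \eqref{eq:far}, $Y_i=1$ outside a set $E$ consisting of the rounds of one direction and at most $gg'$ others. There are $n^{o(1)}$ such sets $E$. By \eqref{eq:B}, each has total weight at most $(\epsilon/10)D\log q+O(1)$.

By \eqref{eq:XY} and the definition of $\omega_a$,
\[
\E\big[Y_ie^{\omega_{a_i}(1-X_i)}\big]=1-e^{-\alpha a_i/Q}+\big(e^{-\alpha a_i/Q}-e^{-\alpha}\big)e^{\omega_{a_i}}+o(1)=1+o(1).
\]
Apply Markov's inequality to the product over the rounds of $c$ outside $E$. The event in question has probability at most
\[
n^{o(1)}e^{-\theta}q^{\epsilon D/10}=q^{-(1+3\epsilon/20-o(1))D}.
\]
There are $Q^Bq^D$ items. Together with \eqref{eq:irr}, this shows that (a) holds and (b) fails with probability at most $q^{-\epsilon D/10}\le\lambda^{-1}$.

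\medskip
For a multiset $\Pi$ of items, let $N(\Pi)$ be the set of items $(c,z)$ with two properties: $\Pi$ contains some $(c,z')$ with $z'\ne z$ close to $z$, and all but at most $g$ of the tests of $(c,z)$ in rounds $1,\dots,t$ meet $\Pi$. This set is increasing in $\Pi$.

\medskip\noindent{\bf (c)} $|N(\Pi^+)|\le\lambda^{9/10}$.

Let $(c,z')$ be a point and let $z\ne z'$ be close to $z'$. By (S2), this point lies outside at least $\sigma t/2$ of the first $t$ tests of $(c,z)$. Under (a), no other point has a payload close to $z$. The Mecke formula, Lemma~\ref{lmm:mask} and \eqref{eq:bt} give
\[
\E\big[|N(\Pi^+)|\,\mathbf 1_{\text{(a)}}\big]\le O(\lambda)\cdot\lambda^{1/20}\cdot\lambda^{-1/4+o(1)}=\lambda^{4/5+o(1)}.
\]
So (a) holds and (c) fails with probability at most $\lambda^{-1/10+o(1)}$.

\medskip\noindent{\bf (d)} \emph{For every point $\iota=(c,z)$, with $\Pi'=\Pi^+\setminus\{\iota\}$, the following rounds of $c$ have total weight at least $\theta$: those in which the test of $\iota$ contains no point of $\Pi'$ of a smaller class and no item of $N(\Pi')$.}

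Under (a) and (c), no payload in $\Pi'$ is close to $z$, and $|N(\Pi')|\le\lambda^{9/10}$. We bound the expected number of points that have these two properties and violate (d). By the Mecke formula, at the cost of a factor $O(\lambda)$, we may fix $c$, take $\Pi'$ distributed as $\Pi^+$, and take $z$ uniform and independent of $\Pi'$. Define $X_i$ with respect to $\Pi'$.

By \eqref{eq:mean}, \eqref{eq:XY} and Hoeffding's inequality,
\[
\sum_i\omega_{a_i}(1-X_i)\ge(1+\epsilon/3)D\log q
\]
except with probability $e^{-c_0D}$, where $c_0>0$ does not depend on $\sigma$. We choose $\sigma$ so small that this probability is at most $\lambda^{-2}$. By \eqref{eq:far} and \eqref{eq:irr}, irregular points affect at most $gg'$ rounds, except with probability $q^{-2D}$.

Finally, fix $40$ rounds. If all the corresponding tests meet $N(\Pi')$, then the restriction of $z$ to each of the $40$ sets $S_i$ lies in a given collection of at most $\lambda^{9/10}$ words. By (S1), these sets cover at least $(40-1560\sigma)s$ coordinates. So $40$ or more tests meet $N(\Pi')$ with probability at most
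\[
T^{40}\lambda^{36}q^{-(40-1560\sigma)s}\le\lambda^{-2}.
\]
Outside these exceptional events, the required weight is at least $(1+\epsilon/3)D\log q-O(1)\ge\theta$. Hence (a) and (c) hold and (d) fails with probability $O(\lambda^{-1})$.

\medskip
Now assume (a)--(d), and let $\Pi^-\subset\calI\subset\Pi^+$. We show by induction on $c$ that every item of $\calI$ of class $c$ is listed, and that every listed item of class $c$ has a payload close to that of a point of class $c$.

All points of $\Pi^-$ of smaller classes are listed, so a test with $X_i=1$ is masked. The second assertion therefore follows from (b).

For the first, let $\iota=(c,z)\in\calI$. Consider a listed item of a smaller class that is not a point. Its payload is close to that of a point of its own class, and this point lies in $\Pi'$. By (a), its payload is not close to $z$, so $\iota$ lies in fewer than $g$ of its tests. Its first $t$ tests are positive, so it belongs to $N(\Pi')$. Thus every round counted in (d) is unmasked, and $\iota$ is listed.

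The final list is contained in $\Pi^+\cup N(\Pi^+)$. It has at most $\lambda^2$ items and is not discarded.
\end{proof}

\subsection{Counting plausible words}\label{sec:count}

To apply the Poisson model to $x$, we need independence between the buckets met along a window.

Given an arc $W$, call a position $p$ \emph{external} if $[p-\kappa,p+D)$ is disjoint from $W$. Call a set $U$ of keys \emph{separated} if no word contains two members of $U$, possibly equal, ending at distinct positions less than $D$ apart.

\begin{lemma}\label{lmm:couple}
Let $W$ be an arc of length $O(\log n)$. Condition on $x_W$, and fix a separated set $U$. There is a coupling of $x$ with independent pairs $\Pi_u^-\subset\Pi_u^+$, $u\in U$, each distributed as one class of $(\Pi^-,\Pi^+)$, with the following property. With probability $1-n^{-\omega(1)}$, for all $u\in U$, the multiset of payloads at external positions with key $u$ lies between $\Pi_u^-$ and $\Pi_u^+$.
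\end{lemma}

\begin{proof}
Give each $u\in U$ an infinite stack of independent uniform words of length $D$. Generate the letters outside $W$ from left to right. Whenever the last $\kappa$ generated letters form a key $u\in U$, take the next $D$ letters from the next unused word of its stack, stopping if $W$ is reached. Draw all other letters afresh.

Since $U$ is separated, a stack is never called while another stack word is unfinished. So the generated letters are independent and uniform. The external payloads with key $u$ form an initial segment of its stack, whose length is $(1\pm\delta/2)\lambda$ by \eqref{eq:conc}.

Let $\Pi_u^-$ be an initial segment of independent Poisson length with mean $(1-\delta)\lambda$. Obtain $\Pi_u^+$ by extending it by a further independent Poisson length with mean $2\delta\lambda$. Poisson tail bounds give the required inclusions.
\end{proof}

Let $U_j$ be the ball of radius $d_1$ around the key $u_j$. It contains all keys with the same name as $u_j$.

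\begin{lemma}\label{lmm:sep}
Let $\calJ$ be a set of non-repetitive positions in an arc of length $2L$, pairwise at least $D$ apart. Let $W$ be the concentric arc of length $4L$. Then the sets $U_j$, $j\in\calJ$, are disjoint, and their union is separated. Moreover, every position $p\ne j$ with $u_p\in U_j$ is external.
\end{lemma}

\begin{proof}
Suppose that in some word a member of $U_j$ is the key at $p$ and a member of $U_{j'}$ is the key at $p'$, with $|p-p'|<D$. Both keys cover $[p-\kappa+D,p-D)$. So $x_{I_j}$ and $x_{I_j+e}$ are within distance $2d_1$, where $e=(j'-j)+(p-p')$. Since $j$ is not repetitive, $e=0$. This forces $j=j'$ and $p=p'$, which proves the first two claims.

If $u_p\in U_j$ and $p\ne j$, then $|p-j|>20L$, again because $j$ is not repetitive. Hence $p$ is external.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:true}]
Assume that $x$ is typical. The distance condition in Step 2 holds by (T1). Suppose that the missed starts of some window of length $3\ell$ cannot be covered by $m_0$ intervals of length $k$. By (T3), the window contains a set $\calJ$ of $m_0-2$ non-repetitive missed starts, pairwise at least $k$ apart.

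Take $W$ as in Lemma~\ref{lmm:sep}. Then the sets $U_j$ are disjoint and have a separated union, which is a property of $x_W$. Also, for each $j\in\calJ$, Step 1 misses the item at $j$ when it is run on that item together with the external items of the same name.

Fix the window and $\calJ$, and condition on an $x_W$ with the stated property. By Lemmas~\ref{lmm:couple} and~\ref{lmm:bucket}, all these runs fail with probability at most
\[
\lambda^{-(m_0-2)/20}+n^{-\omega(1)}\le n^{-2}.
\]
There are $n^{1+o(1)}$ choices of the window and $\calJ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:count}]
Let $y$ be plausible. By Lemma~\ref{lmm:frames}, every letter other than the first $\kappa+D$ and the last $D$ lies in the payload of a start whose key and payload are inside $y$. So the payloads of the starts that are not missed cover all but at most
\[
\kappa+2D+m_0(k+D)\le2(m_0+1)k
\]
letters. Choose a minimal family of these starts whose payloads have the same union. No letter lies in three of its payloads, so the family has at most $6\ell/D=O(1)$ members.

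We now enumerate $y$. There are $n^{o(1)}$ choices of the positions in the family, and at most $q^{2(m_0+1)k}$ choices of the uncovered letters. Fill in the payloads from left to right. When a start is reached, its key is already known, so its list leaves at most $\lambda^2$ choices of payload. The total is at most
\[
n^{o(1)}\,q^{2(m_0+1)k}\,\lambda^{12\ell/D}=n^{2m_0+2+12\sigma C+o(1)}.\qedhere
\]
\end{proof}

\subsection{Removing the remaining errors}\label{sec:last}

Lemma~\ref{lmm:long} bounds the chance that the long probes overlook a single wrong letter only by $n^{-\nu}$, which is too weak for a union bound over positions. However, that letter lies in the names of about $k/D$ starts, and it moves each of their items to a different bucket. For the error to survive, other items must hide both the arrival of each item and its departure. We show that this costs a further factor of nearly $1/n$.

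\begin{proof}[Proof of Lemma~\ref{lmm:last}]
Call a word indexed by $[p-L,p+L)$ a \emph{variant at $p$} if it is within distance $4C$ of $x_{[p-L,p+L)}$ and contains no negative long probe of the chip. If Steps 1--3 succeed, every member of $\calD_p$ is a variant at $p$. Call $p$ \emph{ambiguous} if some variant at $p$ differs from $x$ in $[p-2k,p+2k]$.

\medskip\noindent{\bf Consequences of the long probes.}
Fix a typical $x$. For each $p$ there are $n^{o(1)}$ words within distance $4C$ of $x_{[p-L,p+L)}$. Suppose that one of them differs from $x$ in at least $d$ places of $[p-2k,p+2k]$, where $1\le d\le C$. Choose $\ell$ of its subwords of length $L$ that contain this interval. By (T1), they satisfy the hypotheses of Lemma~\ref{lmm:long}. Hence
\begin{equation}\label{eq:variant}
\prob{\text{this word is a variant}\mid x}\le n^{-\nu d}.
\end{equation}
Put $m_1=\lceil4/\nu\rceil$. Whp the following hold.
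\begin{itemize}
\item[(P1)] Every variant at every $p$ differs from $x$ in fewer than $d_*$ places of $[p-2k,p+2k]$.
\item[(P2)] There is no key $u$ with $m_1$ ambiguous positions, pairwise at least $2L$ apart, whose keys are all within distance $d_1$ of $u$.
\end{itemize}
Property (P1) follows from \eqref{eq:variant} with $d=d_*$. For (P2), by (T4), at most $n^{o(1)}\lambda\le n^{\nu/2}$ positions have a key within distance $d_1$ of a given $u$. For $m_1$ such positions, pairwise at least $2L$ apart, apply Lemma~\ref{lmm:long} with $d=1$ to the $m_1\ell$ subwords together. All the positions are ambiguous with probability at most $n^{-\nu m_1+o(1)}$. So (P2) fails with probability at most $n^{1-\nu m_1/2+o(1)}=o(1)$.

\medskip\noindent{\bf Structure of an undetermined letter.}
Suppose that $x$ is typical, (P1) and (P2) hold, Steps 1--3 succeed, and neither rule applies at $p$. Choose $y\in\calD_p$ with $y_p\ne x_p$, and let $W=[p-2L,p+2L)$.

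The name at $j$ contains position $p$ whenever $j\in(p,p+\kappa-rB]$. Cut this interval into pieces of length $G$, ignoring a remainder. In each piece take the progression of starts of $x$ given by Lemma~\ref{lmm:frames}, without its last term. These starts are pairwise at least $D$ apart, and there are at least $(1-\xi)(k-2G)/D\ge(1-2\xi)k/D$ of them.

Discard the repetitive ones, and those $j$ for which $y$ and $x$ differ in $[j-R,j)$. By (T3), (P1) and \eqref{eq:gamma}, at most
\[
2(\xi k/D+1)+d_*(R/D+1)\le3\xi k/D
\]
starts are discarded. The remaining set $\calJ$ has $|\calJ|\ge(1-5\xi)k/D$, and Lemma~\ref{lmm:sep} applies to it.

Fix $j\in\calJ$. Let $v$ and $(c,z)$ be the name and item of $x$ at $j$, and let $v'$ and $(c',z')$ be those of $y$. The two names are distinct and active, and every key with either name lies in $U_j$. We claim that, for some constant $d_2$, at least one of the following events holds.
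\begin{itemize}
\item[$A_j$:] Some external position with key in $U_j$ has a payload within distance $2\eta D$ of $z$.
\item[$B_j$:] Each of the first $t$ tests of $(c',z')$ contains an external item with name $v'$, and all but at most $d_2$ of the first $t$ tests of $(c,z)$ contain an external item with name $v$.
\end{itemize}
The word $y$ contains no negative probe of the chip, so the first $t$ tests of $(c',z')$ meet the bucket of $v'$. By Lemma~\ref{lmm:sep}, all items of this bucket are external. This proves the first half of $B_j$.

For the second half, assume that $A_j$ fails. Let $w$ be the probe with name $v$ for the test of $(c,z)$ in a round $i\le t$. It is positive, and $j\in J(w)$. Since the second rule does not apply at $p$, there is a position $j'\ne j$ in $J(w)$. Some variant at $j'$ has name $v$ there. Hence $u_{j'}\in U_j$, and $j'$ is external.

If $j'$ is not ambiguous, then its true name is $v$ and its true item lies in the test, as required. If $j'$ is ambiguous, then $z_{j'}$ agrees with $z$ on $S_i$ up to $4C$ errors. By \eqref{eq:far}, this happens in fewer than $g$ rounds for each $j'$. By (P2), the ambiguous positions with key in $U_j$ lie in at most $m_1$ arcs of length $4L$. They are pairwise at least $D$ apart because $U_j$ is separated. So there are $O(1)$ of them, which proves the claim.

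\medskip\noindent{\bf The union bound.}
Fix $p$, the difference $y-x_{[p-L,p+L)}$ and the set $\calJ$. There are $n^{1+o(1)}$ choices. Let $\mathcal E$ be the event that the sets $U_j$, $j\in\calJ$, are disjoint with a separated union, and that $A_j\cup B_j$ holds for every $j\in\calJ$. This event depends only on $x$.

Condition on $x_W$ and apply Lemma~\ref{lmm:couple}. The events $A_j\cup B_j$ are increasing in the external items. We may therefore replace these items by the processes $\Pi_u^+$, at an additive cost of $n^{-\omega(1)}$. The events then become independent over $j$.

In this model, $A_j$ has probability at most $n^{o(1)}\lambda^{21/20}q^{-D}$. If $A_j$ fails, no point in either of the two buckets has a payload close to $z$ or to $z'$. The two buckets are independent. By Lemma~\ref{lmm:mask} and \eqref{eq:bt}, the event $B_j\setminus A_j$ has probability at most $(n^{o(1)}q^{-D/2})^2$. So $A_j\cup B_j$ has probability at most $q^{-(1-2\sigma)D}$. Since $\sigma\le\xi$,
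\[
\prob{\mathcal E}\le q^{-(1-2\sigma)(1-5\xi)k}+n^{-\omega(1)}\le n^{-1+7\xi+o(1)}.
\]
Given a typical $x$ in $\mathcal E$, the word $y$ is a variant with probability at most $n^{-\nu}$, by \eqref{eq:variant}. Summing over all choices gives $n^{7\xi-\nu+o(1)}=o(1)$.
\end{proof}

\section{Exact recovery with degenerate probes}

A gapped probe can adjust its expected number of occurrences only by powers of $q$. Degenerate bases allow a finer adjustment, and the oscillation disappears.

\begin{theorem}[Degenerate probes]\label{thm:degenerate}
Fix $q\ge3$.
\begin{itemize}
\item For every $\epsilon>0$ there are chips of at most $(1+\epsilon)n\log_2q$ probes of length $O_{\epsilon,q}(\log n)$, and a polynomial-time decoder, which achieve exact recovery. In each probe, all but $O_{\epsilon,q}(1)$ positions are single letters or gaps.
\item Conversely, exact recovery requires $M\ge(1-o(1))n\log_2q$ for arbitrary probes.
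\end{itemize}
\end{theorem}

\begin{proof}
The converse is the counting bound.

For sufficiency, note that $\log(q-1)/\log q$ is irrational, so its multiples are dense modulo $1$. Hence for every large $n$ there are integers $k$ and $0\le a\le a_0(\epsilon,q)$ such that
\[
\alpha=n(q-1)^aq^{-k}\in[q^{-1}\log2,\,q\log2]\qquad\text{and}\qquad H=h(e^{-\alpha})\ge(1-\epsilon)\log2.
\]

We cover $\Sigma^m$ by \emph{cells}, each a product set with exactly $(q-1)^a$ elements. If a word has at least $a$ nonzero letters, its cell is obtained by replacing the first $a$ of them by $\Sigma\setminus\{0\}$. These cells are disjoint. To each remaining word assign any product set of size $(q-1)^a$ containing it. For a large constant $m$, the number of cells is at most $(1+\epsilon)q^m/(q-1)^a$.

Now run the construction of Section~\ref{sec:chip} with these $k$, $\alpha$ and $H$, and with one change. A bucket is specified by a cell for the first $m$ letters of the name, together with the exact remaining letters. It contains the items at all positions that match this specification. When we refer to the bucket or the list of a given position, we use the cell assigned to the first $m$ letters of its name.

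The mean number of items per class is now $\lambda=(q-1)^anq^{-\kappa}$, which again equals $\alpha q^s/Q$. Section~\ref{sec:bucket} therefore applies unchanged. The other arguments need three adjustments.
\begin{itemize}
\item In \eqref{eq:conc} and Lemma~\ref{lmm:couple}, the mean for a single key is $\lambda/(q-1)^a$. One class of a bucket is the superposition of the processes of $(q-1)^a$ keys, which has the required Poisson law.
\item Take $d_1=4C+rB+m$, so that $U_j$ again contains all keys of the buckets considered at $j$, and the true key of every position in the corresponding sets $J(w)$.
\item The second rule of Step 4 reads only the exactly specified letters of the name. Accordingly, in Section~\ref{sec:last} take $j\in(p,p+\kappa-rB-m]$. The buckets of $x$ and $y$ at $j$ then differ in an exactly specified letter, so they involve disjoint sets of keys.
\end{itemize}
None of the estimates is affected. In place of \eqref{eq:size}, the number of bucket probes is at most
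\[
(1+\epsilon)^3\frac{t\,q^k}{(q-1)^aD}=(1+\epsilon)^4(1+o(1))\frac{n\log q}{H}=(1+O(\epsilon))\,n\log_2q.
\]
The long probes add at most $2\epsilon n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Linear targets.}
Earlier work usually considers a linear target with known flanking sequences. Let $F$ be a uniformly random word of length $O(\log n)$, longer than every probe and longer than $3\log_qn$. The linear word $FxF$ has the same spectrum as the circular word $xF$, and whp $F$ occurs only once in the latter. Apply our theorems at length $n+|F|$ and average over $F$. This gives a fixed flank $F$ for which a uniform linear $x$ is recovered exactly whp, with the same number of probes to first order.

\paragraph{Uniqueness of the spectrum.}
Exact recovery also implies that whp no sequence other than a rotation of $x$ has the same spectrum. Among the rotation classes with a given spectrum, at most one is decoded correctly. So the number of classes that share a spectrum with another class is at most twice the number decoded incorrectly. The claim follows because all but $O(q^{n/2})$ classes have exactly $n$ elements.

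\paragraph{Open problems.}
Our chips use many gap patterns, whereas the chips of \cite{FPU99,PU00} consist of all words on a single pattern. The lower bound of Theorem~\ref{thm:gapped} covers such chips, but we do not know whether a single pattern can attain it at any length. We also do not know whether much longer gapped probes can remove the oscillation, what the threshold is when the outcomes are noisy, or whether $M^*$ can be approached with a decoder running in near-linear time.

\end{document}
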